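\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Asymptotics for logarithmic restriction estimates]{The sharp constant in the logarithmic eigenfunction restriction estimate for compact manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact manifold of nonpositive curvature, X.~Chen bounded the restriction to a submanifold $\Sigma$ of the spectral projection onto a window of width $1/\log\lambda$. We replace this bound by an asymptotic formula, in the same range of $L^p$ spaces. The main term is the best constant in a Euclidean inequality and depends on neither the manifold nor $\Sigma$. The remainder is bounded explicitly by the volume entropy. With a non-explicit constant in the remainder, the formula holds for $C^2$ metrics without conjugate points and $C^1$ submanifolds. For every $\alpha<1$, even the upper bound can fail for $C^{1,\alpha}$ metrics of nonpositive curvature.
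\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected smooth manifold of dimension $n\ge2$ without boundary, and let $g$ be a Riemannian metric of class $C^2$. Write $\lambda_j$ for the eigenvalues of $P=\sqrt{-\Delta_g}$ and $E_j$ for the corresponding projections. Let $\Sigma\subset M$ be a compact $C^1$ submanifold, possibly with boundary, of dimension $1\le k\le n-1$. We study
\[
N_p(\lambda,\epsilon)=\Big\|\sum_{\lambda\le\lambda_j\le\lambda+\epsilon}E_j\Big\|_{L^2(M)\to L^p(\Sigma)} .
\]
Put $\delta(p)=\frac{n-1}2-\frac kp$. Let $p_0=\frac{2n}{n-1}$ if $k=n-1$, and $p_0=2$ if $k\le n-2$. The Euclidean counterpart of $N_p^2$ is
\[
A_p=(2\pi)^{-n}\sup_{\|f\|_{L^2(\mathbb S^{n-1})}=1}\Big\|\int_{\mathbb S^{n-1}}e^{ix\cdot\omega}f(\omega)\,d\omega\Big\|^2_{L^p(\R^k\times\{0\})},
\]
which depends only on $n$, $k$ and $p$. Finally, $\Ent(g)=\lim_{r\to\infty}r^{-1}\log\operatorname{Vol}\tilde B(r)$ is the volume entropy, where $\tilde B(r)$ is a ball of radius $r$ in the universal cover. Here is the main result.

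\begin{theorem}\label{main}
Suppose that $(M,g)$ has no conjugate points. There is a constant $\Lambda$, depending only on $(M,g)$, with the following property. For every $\Sigma$ and every $p_0<p\le\infty$, the constant $A_p$ is finite, and
\begin{equation}\label{asym}
\Big|\frac{N_p(\lambda,\epsilon)^2}{A_p\,\lambda^{2\delta(p)}}-\epsilon\Big|\le\frac{\Lambda}{\log\lambda}+o\Big(\epsilon+\frac1{\log\lambda}\Big)
\end{equation}
as $\lambda\to\infty$, uniformly in $0\le\epsilon\le1$.

If $g$ is smooth and has nonpositive sectional curvature, one can take
\begin{equation}\label{Lambda}
\Lambda=\frac{2\pi\Ent(g)}{n-1}.
\end{equation}
\end{theorem}

Thus $N_p(\lambda,\epsilon)\sim(A_p\epsilon)^{1/2}\lambda^{\delta(p)}$ whenever $\epsilon\log\lambda\to\infty$. Also, if $a>\Lambda$, then $N_p(\lambda,a/\log\lambda)$ is comparable to $\lambda^{\delta(p)}(\log\lambda)^{-1/2}$ for \emph{every} large $\lambda$. Taking $\epsilon=0$ gives a bound for eigenfunctions in which $M$ enters only through its entropy, and $\Sigma$ only through its dimension.

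\begin{corr}
Let $g$ be smooth with nonpositive sectional curvature, and let $p>p_0$. If $-\Delta_g\phi_\lambda=\lambda^2\phi_\lambda$, then
\[
\|\phi_\lambda\|_{L^p(\Sigma)}\le\Big(\frac{2\pi A_p\Ent(g)}{n-1}+o(1)\Big)^{\frac12}\frac{\lambda^{\delta(p)}}{(\log\lambda)^{\frac12}}\|\phi_\lambda\|_{L^2(M)}.
\]
\end{corr}

For smooth $g$ and $\Sigma$, Burq, G\'erard and Tzvetkov \cite{BGT} proved that $N_p(\lambda,1)\lesssim\lambda^{\delta(p)}$ for $p>p_0$; see also Hu \cite{Hu}. Under the further assumption of nonpositive curvature, Chen \cite{Ch} proved
\begin{equation}\label{chen}
N_p(\lambda,1/\log\lambda)\lesssim\lambda^{\delta(p)}(\log\lambda)^{-\frac12},\qquad p>p_0 .
\end{equation}
This is the result that Theorem \ref{main} improves. Later work on restrictions has treated endpoint exponents \cite{CS,XZ,Bl2,WZ} and noncompact manifolds \cite{ZZ}. The parallel theory for $L^p(M)$ is in \cite{HT,CG,HS,ZC}. These results concern the order of growth, and assume that the data are smooth. For $p=\infty$ and smooth $g$, formula \eqref{asym} with an unspecified $\Lambda$ follows from the Weyl law of B\'erard \cite{Be} and Bonthonneau \cite{Bo}, whose two-point form is due to Keeler \cite{Ke}. For rough data, Blair \cite{Bl1} obtained unit window estimates for $C^{1,1}$ metrics and smooth $\Sigma$, and Eswarathasan and Pramanik \cite{EP} treated general sets in a smaller range of $p$.

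It is natural to ask whether the sign of the curvature suffices for \eqref{chen}, with no bound on the second derivatives of $g$. It does not, so the regularity of $g$ in Theorem \ref{main} cannot be lowered to any $C^{1,\alpha}$ with $\alpha<1$.

\begin{theorem}\label{counter}
Let $0<\alpha<1$ and $k\ge n-2$. There are a compact $n$-manifold, a metric $g$ on it which is a $C^{1,\alpha}$ limit of smooth nonpositively curved metrics, a smooth $k$-dimensional $\Sigma$, and $c>0$, such that
\[
\limsup_{\lambda\to\infty}\lambda^{-\delta(p)-c}N_p(\lambda,1)=\infty,\qquad p_0\le p\le p_0+c.
\]
In particular, \eqref{chen} fails for these $p$.
\end{theorem}

The rough metrics of Smith and Sogge \cite{SS} confine waves by positive curvature. Here the waves are reflected by sharp ridges of negative curvature.

We do not know the best value of $\Lambda$. One would like to take $\Lambda=0$, but \eqref{Lambda} gives this only for flat manifolds. On a hyperbolic surface it would improve the order of B\'erard's bound, which we do not achieve.

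Section 3 bounds unit windows for rough $g$ and $\Sigma$. Sections 4 and 5 show that times up to $\tau\log\lambda$ contribute a power less than time zero, and determine how large we can take $\tau$. Section 6 combines these facts by interpolation. Theorem \ref{counter} is proved in Section 7.

\section{Set up of the proof of the asymptotic formula}

We write $d=n-1$ and $h=1/\lambda$. Unmarked norms are $L^2$ norms. We fix an even $\chi\in C_0^\infty((-3,3))$ with $0\le\chi\le1$ and $\chi=1$ on $[-2,2]$. Set
\[
H=\frac{-\Delta_g-\lambda^2}{2\lambda},\qquad \tn u=\|u\|+\|Hu\| .
\]
The semiclassical principal symbol of $hH$ is $\sigma(z,\zeta)=\frac12(|\zeta|_g^2-1)$. Its Hamilton flow $\Phi_s$ has Lipschitz constant $O(e^{C|s|})$ on $|\zeta|_g\le3$, and we write $\pi$ for the projection to the base. By elliptic regularity, $\|(hD)^\alpha u\|\lesssim\tn u$ in charts for $|\alpha|\le2$.

As in Smith \cite{Sm2}, we remove high frequencies with the heat kernel $\Gamma_y=e^{h^2\Delta_g}(\,\cdot\,,y)$. Levi's parametrix \cite[Chapter 1]{Fr} gives
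\begin{equation}\label{heat}
|\Gamma_y(x)|\lesssim h^{-n}e^{-c\,d_g(x,y)^2/h^2},\qquad h^n\Gamma_y(x)=(4\pi)^{-\frac n2}e^{-d_g(x,y)^2/4h^2}+O(h).
\end{equation}

Next we recall the reduction to a first order equation, as in \cite{Sm1,KT}. Work in a chart, extend $g$ to $\R^n$, and let $\sigma_h$ be obtained by smoothing $g^{ij}$ at scale $h^{1/2}$ with an even mollifier. This changes the coefficients by $O(h)$, so $\|\sigma_h(z,hD)\varphi u\|\lesssim h\tn u$ for each cutoff $\varphi$ in the chart. The new coefficients belong to the class of symbols with
\begin{equation}\label{class}
|\partial_z^\alpha\partial_\zeta^\beta b|\le C_{\alpha\beta}\,h^{-(|\alpha|-2)_+/2}.
\end{equation}
The first derivatives of such symbols lie in the class $S_{1/2}$ of \cite[Chapter 4]{Zw}. Hence the corresponding operators are bounded on $L^2$. Modulo $O(h)$, composition corresponds to multiplication of symbols, and the standard and Weyl quantizations agree. The same holds with polynomial weights in $\zeta$. Dividing by $\sigma_h$, we obtain
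\begin{equation}\label{ell}
\|(1-\psi(hD))\varphi u\|\lesssim h\tn u
\end{equation}
whenever $\psi\in C_0^\infty(\R^n)$ equals $1$ near the unit cospheres over $\supp\varphi$.

Write $z=(t,x)$ and $\zeta=(\zeta_1,\xi)$ with $x,\xi\in\R^d$. Near a point $(z_0,\zeta_0)$ where $\sigma=0$ and $\partial_{\zeta_1}\sigma\ne0$, we can factor $\sigma_h=e\cdot(\zeta_1+a(t,x,\xi))$. Here $a$ is real, and $a$ and $e^{\pm1}$ satisfy \eqref{class}. Extend $a$ to a real symbol which is the sum of a quadratic polynomial in $\xi$ and a symbol satisfying \eqref{class}. Suppose that $\varphi(z)\psi(\zeta)$ is supported where the factorization holds, and put $w=\psi(hD)\varphi u$. Since $(\zeta_1+a)\varphi\psi=(\varphi\psi/e)\sigma_h$, we have
\begin{equation}\label{first}
\|(D_t+h^{-1}a^w(t,x,hD_x))w\|\lesssim\tn u .
\end{equation}
As $a^w$ is symmetric, differentiating $\|w(t,\cdot)\|^2$ in $t$ gives
\begin{equation}\label{energy}
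\sup_t\|w(t,\cdot)\|^2_{L^2(\R^d)}\lesssim\|u\|\,\tn u .
\end{equation}

Given $y\in M$, take linear coordinates in which $g(y)$ is the identity, and $\varphi$ of small support with $\varphi=1$ near $y$. A fixed partition of unity near $\mathbb S^{n-1}$ gives a finite sum
\begin{equation}\label{dec}
\varphi u=\sum_j\psi_j(hD)\varphi u+v,\qquad\|v\|\lesssim\min(\|u\|,h\tn u),
\end{equation}
in which each term satisfies \eqref{energy} for some choice of the variable $t$. Bernstein's inequality in $x$, together with $\|\Gamma_y\|_{L^1}\lesssim1$ and $\|\Gamma_y\|\lesssim h^{-n/2}$, now yields
\begin{equation}\label{point}
|\langle u,\Gamma_y\rangle|\lesssim h^{-\frac d2}\|u\|^{\frac12}\tn u^{\frac12}.
\end{equation}

We shall also use the dilated metrics $\ell^{-2}g$, $0<\ell\le1$. Dilating a fixed finite atlas and cutting it into unit balls gives atlases with bounded overlap. In them the transition maps are uniformly smooth, and the metrics are uniformly positive and bounded in $C^2$. The estimates of this section are therefore uniform in $\ell$.

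\section{Proof of the restriction estimate, for unit windows}

\begin{theorem}\label{unit}
For every $C^2$ metric and every $p>p_0$, we have $N_p(\lambda,1)\lesssim(1+\lambda)^{\delta(p)}$.
\end{theorem}

Like Tacy \cite{Ta}, we slice $\Sigma$ by the level sets of $t$ and estimate the evolution from one slice to another. The slices are too rough for integration by parts, and the following lemma takes its place. Its proof uses the factorization behind the butterfly algorithm \cite{CDY}, and submultiplicativity in the manner of Dyatlov and Jin \cite{DJ}.

\begin{lemma}\label{fourier}
Let $X_0,Y_0:\R^m\to\R^d$ be linear maps with $X_0^TY_0$ invertible, and let $\nu>0$. There is $\eta>0$ with the following property. Suppose that $X-X_0$ and $Y-Y_0$ are $\eta$-Lipschitz, and that the side lengths of the cubes $I,J\subset\R^m$ have product at most $N$, where $N\ge1$. Then the operator $L^2(I)\to L^2(J)$ with kernel $e^{iX(u)\cdot Y(v)}$ has norm $O(N^\nu)$.
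\end{lemma}

\begin{proof}
Let $D(N)\le N^{m/2}$ be the supremum of these norms. The constants below do not depend on $\eta\le1$. Expanding the exponential shows that
\begin{equation}\label{schur}
\text{multiplying a kernel by }e^{i\alpha(u)\cdot\beta(v)}\text{ changes its norm by a factor}\le e^{d\|\alpha\|_\infty\|\beta\|_\infty}.
\end{equation}
After translating and removing unimodular functions of one variable, we may assume that $I$ and $J$ are centered at $0$ and that $X(0)=Y(0)=0$. Then \eqref{schur} and Plancherel's theorem give $D(N)\le Ce^{C\eta N}$.

We claim that $D(N_1N_2)\le CD(N_1)D(N_2)$ for positive integers $N_1,N_2$. Let the product of the side lengths be $N_1N_2$. Cut $I$ into $N_1^m$ equal cubes $I_a$ with centers $u_a$, and $J$ into $N_2^m$ equal cubes $J_b$ with centers $v_b$, so that $|I_a||J_b|=1$. Apply \eqref{schur} with $\alpha=X-X(u_a)$ on $I_a$ and $\beta=Y-Y(v_b)$ on $J_b$. At the cost of a constant, it replaces our operator by
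\[
Tf(v)=\sum_ae^{iX(u_a)\cdot(Y(v)-Y(v_b))}c_{ab}\quad(v\in J_b),\qquad c_{ab}=\int_{I_a}e^{iX(u)\cdot Y(v_b)}f(u)\,du .
\]
Apply \eqref{schur} again, with the same $\alpha$ and $\beta$, on $I\times J_b$ (to a step function) and on $I_a\times J$. We get
\[
\|Tf\|^2_{L^2(J_b)}\lesssim D(N_1)^2\sum_a|I_a|^{-1}|c_{ab}|^2,\qquad\sum_b|J_b||c_{ab}|^2\lesssim D(N_2)^2\|f\|^2_{L^2(I_a)} .
\]
Since $|I_a|^{-1}=|J_b|$, the claim follows by summation.

If $\eta=1/K$ for an integer $K$, we conclude that $D(K^j)\le C_1^j$ with $C_1$ independent of $K$. It remains to choose $K$ with $K^\nu\ge C_1$.
\end{proof}

Fix $\nu>0$, $z_0\in\Sigma$ and a unit covector $\zeta_0$ at $z_0$. Put $m=k-1$. Choose a linear function $t$ which vanishes neither on $\partial_\zeta\sigma(z_0,\zeta_0)$ nor identically on $T_{z_0}\Sigma$. Complete it to linear coordinates $(t,x',x'')$, with $x'\in\R^m$, in which $T_{z_0}\Sigma=\{x''=0\}$. For any $\theta>0$, a neighborhood of $z_0$ in $\Sigma$ lies in the graph $x''=\gamma(t,x')$ of a $\theta$-Lipschitz map defined on $\R^k$. Write $X_t(u)=(u,\gamma(t,u))$ and $R_tf=f\circ X_t$.

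Let $q(\xi)$ be the second order Taylor polynomial at $\xi_0$ of the root $a(z_0,\cdot)$ for the unsmoothed metric. Its Hessian $Q$ is definite, because the cosphere is an ellipsoid. We take as the extension of $a$ the symbol
\[
q+\chi(|\xi-\xi_0|/\theta)\,\chi(|z-z_0|/\theta^3)\,(a-q).
\]
For small $h$ we then have $\partial_\xi^2a=Q+O(\theta)$ everywhere. Let $U(t,s)$ be the unitary propagator of $D_t+h^{-1}a^w(t,x,hD_x)$, and let $\tilde\psi\in C_0^\infty(\R^d)$ be real.

\begin{lemma}\label{two}
If $\theta$ is small enough, there is $t_0>0$ such that, for $|t-s|\le t_0$ and $2\le p\le\infty$,
\[
\|R_t\tilde\psi(hD)U(t,s)\tilde\psi(hD)R_s^*\|_{L^{p'}(\R^m)\to L^p(\R^m)}\lesssim h^{-d+\frac{2m}p}\Big(1+\frac{|t-s|}h\Big)^{-\frac d2+\frac mp+\nu},
\]
uniformly over $\theta$-Lipschitz maps $\gamma$.
\end{lemma}

\begin{proof}
For $|t-s|\le h$, use unitarity and $\|R_t\tilde\psi(hD)\|_{L^2\to L^p}\lesssim h^{-d/2+m/p}$. Otherwise we may assume that $t-s=hN^2$ with $N\ge1$. Rescale time by $t-s$ and space by $hN$. The graphs keep their Lipschitz constants, and we keep their names. The cutoff becomes $\tilde\psi(D/N)$, and $U(t,s)$ becomes the time one propagator $U$ of $D_{t'}+\tilde a^w(t',x,D)$, where
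\[
\tilde a(t',x,\xi)=N^2a\big(s+(t-s)t',\,hNx,\,\xi/N\big).
\]
The original norm is $(hN)^{-d+2m/p}$ times the rescaled one. By interpolation, it suffices to show that the rescaled norm is $O(N^{2\nu})$ for $p=2$ and $O(1)$ for $p=\infty$.

Since $hN\le\min(N^{-1},h^{1/2})$, all derivatives of $\tilde a$ in $(x,\xi)$ of order at least two are uniformly bounded. For real symbols with this property, a theorem of Koch and Tataru (\cite{KT}, see \cite[Theorem 1]{MMT}) states that the time one Hamilton flow $\kappa$ is bi-Lipschitz, and that
\begin{equation}\label{KT}
|\langle U\phi_w,\phi_{w'}\rangle|\le C_L\langle w'-\kappa w\rangle^{-L}\quad\text{for all }L .
\end{equation}
Here $\phi_w(x)=e^{i\xi\cdot(x-y)-|x-y|^2/2}$ for $w=(y,\xi)$. Moreover, $\tilde a_{\xi\xi}=Q+O(\theta)$, while $\tilde a_{x\xi}$ and $\tilde a_{xx}$ are $O_\theta(t_0)$. So for small $t_0$ the linearized flow equations give
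\begin{equation}\label{twist}
\partial_\xi\,\pi\kappa^{\pm1}(y,\xi)=\pm Q+O(\theta).
\end{equation}

Let $F_1(w)=\langle\tilde\psi(D/N)R_s^*f_1,\phi_w\rangle$ and $F_2(w)=\langle\tilde\psi(D/N)R_t^*f_2,\phi_w\rangle$. Define the weight $\omega_s(w)=\langle\operatorname{dist}(\pi w,X_s(\R^m))\rangle^{-d-1}$, and similarly $\omega_t$. Expand in the $\phi_w$, use \eqref{KT}, and apply the Cauchy--Schwarz inequality with weight $\omega_t(\kappa w)/\omega_s(w)$. Moving $w$ to $\kappa^{-1}w'$ changes this weight by at most a power of $\langle w'-\kappa w\rangle$. Thus the square of the bilinear form to be estimated is
\begin{equation}\label{CS}
\lesssim\int|F_1(w)|^2\frac{\omega_t(\kappa w)}{\omega_s(w)}\,dw\ \int|F_2(w)|^2\frac{\omega_s(\kappa^{-1}w)}{\omega_t(w)}\,dw .
\end{equation}
The two factors are symmetric, so we treat the first.

Fix $y$. By \eqref{twist}, the equation $\pi\kappa(y,\xi)=X_t(v)+(0,e)$ defines a bi-Lipschitz change of variables from $\xi$ to $(v,e)\in\R^m\times\R^{d-m}$. In these variables $\omega_t(\kappa w)\approx\langle e\rangle^{-d-1}$. For fixed $e$ write $\xi=Y(v)$. If $X_0u=(u,0)$, then $X_s-X_0$ and $Y-Q^{-1}X_0$ are $O(\theta)$-Lipschitz. Also $X_0^TQ^{-1}X_0$ is invertible, since $Q$ is definite. So Lemma \ref{fourier} applies for small $\theta$. We have
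\[
F_1(y,\xi)=\int e^{-i\xi\cdot(X_s(u)-y)}\,\Psi_\xi(X_s(u)-y)f_1(u)\,du,
\]
where each Schwartz seminorm of $\Psi_\xi$ is $O(\langle\xi/N\rangle^{-L})$ for all $L$. Separate the variables by expanding $\Psi_\xi$ in Hermite functions. Then apply Lemma \ref{fourier} on unit cubes in $u$ and cubes of side $N$ in $v$. The rapid decay allows us to sum over the cubes and the Hermite indices, and we obtain
\[
\int|F_1(y,Y(v))|^2\,dv\le C_LN^{2\nu}\int\langle y-X_s(u)\rangle^{-L}|f_1(u)|^2\,du .
\]
Since $\omega_s(w)^{-1}\le\langle y-X_s(u)\rangle^{d+1}$, integration in $e$ and $y$ bounds the first factor in \eqref{CS} by $CN^{2\nu}\|f_1\|^2$. This proves the case $p=2$.

The same argument with the two graphs replaced by single points needs no appeal to Lemma \ref{fourier}. It shows that the kernel is $O(1)$, which is the case $p=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unit}]
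A function $f$ with spectrum in $[\lambda,\lambda+1]$, $\lambda\geq1$, equals $e^{h^2\Delta_g}u$ with $\tn u\lesssim\|f\|$. By \eqref{heat}, the norm of $e^{h^2\Delta_g}:L^2(M)\to L^p(\Sigma)$ is $O(h^{-\delta(p)-1/2})$. So we may discard parts of $u$ that are supported away from $\Sigma$ or have norm $O(h\tn u)$. By compactness and \eqref{ell}, we are left with finitely many functions $w=\psi(hD)\varphi u$, each localized near a point $(z_0,\zeta_0)$ as above. By \eqref{heat} and Minkowski's inequality, it suffices to bound $w$ in $L^p$ of each translate of the graph of $\gamma$, over a time interval of length $t_0$.

Choose $\tilde\psi$ with $\tilde\psi(hD_x)w=w$. Duhamel's formula, \eqref{first} and \eqref{energy} reduce the problem to showing that $f\mapsto R_t\tilde\psi(hD)U(t,s)f$ has norm $O(h^{-\delta(p)})$ from $L^2(\R^d)$ to $L^p(dt\,du)$. Since $p>2(m+2)/d$, we can choose $\nu$ with $\frac d2-\frac mp-\nu>\frac2p$. By Lemma \ref{two} and Young's inequality in $t$, this operator composed with its adjoint has norm $O(h^{-d+2(m+1)/p})=O(h^{-2\delta(p)})$.
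\end{proof}

We record what follows by summing over unit windows. Suppose that $h\le\ell\le1$ and $|F(\mu)|\le\ell(1+\ell|\mu-\lambda|)^{-n-1}$ for $\mu\ge0$. Then Theorem \ref{unit} and \eqref{point} give, respectively,
\begin{equation}\label{mult}
\|F(P)\|_{L^{p'}(\Sigma)\to L^p(\Sigma)}\lesssim\lambda^{2\delta(p)}\quad(p>p_0),\qquad\sup_{M\times M}|F(P)(x,y)|\lesssim\lambda^d .
\end{equation}
In the first bound the kernel is restricted to $\Sigma\times\Sigma$. Since $|\mu^2-\lambda^2|/2\lambda\ge|\mu-\lambda|/2$, both bounds apply to $\rho(H)$ if $|\rho(\mu)|\le\ell(1+\ell|\mu|)^{-n-1}$.

\section{Longer times, $|t|\lesssim\log\lambda$}

In this section $g$ has no conjugate points. Let $\beta$ range over a bounded set of smooth functions supported in $[-1,1]$, and put
\[
\rho_t(\mu)=\int\beta(s-t)e^{is\mu}\,ds .
\]
Call $\tau>0$ \emph{admissible} if there is $c>0$ such that
\begin{equation}\label{adm}
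\sup_{M\times M}|\rho_t(H)(x,y)|\lesssim\lambda^{d-c},\qquad2\le|t|\le\tau\log\lambda .
\end{equation}

\begin{theorem}\label{long}
Some $\tau>0$ is admissible for all the metrics $\ell^{-2}g$, $0<\ell\le1$, with uniform constants.
\end{theorem}

We write $g$ for any one of these metrics. The Hadamard parametrix is not available for $C^2$ metrics. Instead we separate returning from non-returning directions, as Sogge and Zelditch \cite{SZ} and Canzani and Galkowski \cite{CG} do for smooth metrics. Given $x,y\in M$ and $T\ge1$, let
\[
\Omega(r)=\{\omega\in S_y^*M:\ d_g(\pi\Phi_s(y,\omega),x)<r\ \text{ for some }1\le|s|\le T\}.
\]

\begin{lemma}\label{geom}
For $0<r<1$ we have $|\Omega(r)|\lesssim e^{CT}r^d$.
\end{lemma}

\begin{proof}
Let $J(s,\omega)$ be the volume density in polar coordinates about $y$. By the Riccati equation, $v=d^{-1}\partial_s\log J$ satisfies $v'+v^2\le K^2$ on $(0,\infty)$, where $-K^2$ is a lower bound for the curvature. Hence $v\ge-K$, since otherwise $v$ would blow up in finite time. Thus $J\gtrsim e^{-Cs}$ for $s\ge1$.

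The exponential map is a $C^1$ diffeomorphism onto the universal cover, where $x$ has $O(e^{CT})$ lifts within distance $T+1$ of a lift of $y$. For $\omega\in\Omega(r)$, the geodesic spends time at least $r$, with $1\le|s|\le T+1$, within distance $2r$ of one of these lifts. Comparing volumes gives $re^{-CT}|\Omega(r)|\lesssim e^{CT}r^n$.
\end{proof}

Let $\Op$ be a semiclassical quantization defined by our atlas. We say that a function has \emph{scale} $r$ if its derivatives of each order $j\geq 0$ are $O(r^{-j})$.

\begin{lemma}\label{egorov}
For each $N$ there is $N'$ with the following property. Let $h\le r^{N'}$ and $e^{|s|}\le1/r$. Let $b\in C_0^\infty(\{|\zeta|_g<2\})$ and $\varphi\in C^\infty(M)$ have scale $r$. If $\pi\Phi_s(\supp b)$ is at distance at least $r$ from $\supp\varphi$, then $\|\Op(b)e^{isH}\varphi\|_{L^2\to L^2}\lesssim r^N$.
\end{lemma}

\begin{proof}
We may assume that $r$ is small. Take $N\ll N_1\ll N_2\ll N'$, and let $g_i$ be $g$ smoothed at scale $\epsilon_i=r^{N_i}$. Then $\|g_i-g\|_{C^1}\lesssim\epsilon_i$, $\|g_i\|_{C^2}\lesssim1$ and $\|g_i\|_{C^j}\lesssim\epsilon_i^{-j}$. Denote the corresponding operators, symbols and flows by $H_i$, $\sigma_i$ and $\Phi^i$. For $|t|\le|s|$ put $b_t=b\circ\Phi^1_{-t}$. By Gronwall's inequality, $\|b_t\|_{C^1}\lesssim r^{-C}$ with $C$ independent of $N_1$, and $\|b_t\|_{C^j}\lesssim\epsilon_1^{-C_j}$. Write
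\begin{multline*}
i[H,\Op(b_t)]+\Op(\partial_tb_t)=i[H-H_2,\Op(b_t)]\\
+\big(i[H_2,\Op(b_t)]-\Op(\{\sigma_2,b_t\})\big)+\Op(\{\sigma_2-\sigma_1,b_t\}).
\end{multline*}

In a chart, $h(H-H_2)=\sum_{|\alpha|=2}c_\alpha(hD)^\alpha+h\sum_jc_j\,hD_j$, where
\[
\|c_\alpha\|_{C^1}+\|c_j\|_\infty\lesssim\epsilon_2,\qquad\|c_\alpha\|_{C^2}+\|c_j\|_{C^1}\lesssim1 .
\]
Move the derivatives onto the kernel of $\Op(b_t)$ by Leibniz's rule, and use $|c_\alpha(z)-c_\alpha(z')|\lesssim\epsilon_2|z-z'|$ in Schur's test. This bounds the first term by $C(\epsilon_2+h)\epsilon_1^{-C}$.

The second term is $O(h\epsilon_2^{-C})$ by the smooth calculus, whose remainders involve finitely many derivatives. The third is $O(\epsilon_1r^{-C}+h^{1/2}\epsilon_2^{-C})$, because $\|\Op(a)\|\lesssim\|a\|_\infty+h^{1/2}\|a\|_{C^L}$ for some $L=L(n)$ \cite[Theorem 4.23]{Zw}. So all three terms are $O(r^{N+1})$.

Integrating the derivative of $e^{itH}\Op(b_t)e^{-itH}$ now gives
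\[
\Op(b)e^{isH}=e^{isH}\Op(b_s)+O(r^N).
\]
Finally, $\Phi_s^1$ is within $O(\epsilon_1r^{-C})$ of $\Phi_s$. Hence $b_s\varphi=0$, and $\Op(b_s)\varphi=O(h\epsilon_1^{-C})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
We have $e^{2h^2\Delta_g}=e^{-2}e^{-4hH}$ and $hH\ge-\frac12$. By \eqref{mult}, the kernel of $\rho_t(H)(1-e^{-4hH})$ is $O(\lambda^{d-1})$. It therefore suffices to prove that
\begin{equation}\label{goal}
|\langle u,\Gamma_y\rangle|\lesssim h^{-\frac d2}r^{\frac14},\qquad u=h^{\frac d2}\rho_t(H)\Gamma_x,
\end{equation}
where $r$ is a fixed positive power of $h$. By \eqref{point} and duality, $\tn u\lesssim1$.

We take $N$ large, then $r=h^{1/N'}$ with $N'$ large, and finally $\tau$ small. The exponents $C$ below do not depend on these choices. Put $T=|t|+1$ and $r_1=C_1e^{C_1T}r$, with $C_1$ large. Let $\chi_x$ and $\chi_y$ be cutoffs of scale $r$ to the balls of radius $r$ about $x$ and $y$, equal to $1$ on the balls of radius $r/2$. By \eqref{heat}, inserting them in front of $\Gamma_x$ and $\Gamma_y$ costs $O(h^\infty)$. By \eqref{dec}, we need only estimate $\langle\chi_y\psi(hD)\varphi u,\Gamma_y\rangle$ for one $\psi=\psi_j$.

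Let $E\subset\R^d$ be the projection of $\Omega(r_1)$ to the $\xi$ variable. Choose $0\le\vartheta_1(\xi)\le1$ of scale $r$, equal to $1$ within distance $C_2r$ of $E$ and supported within distance $2C_2r$, where $C_2$ is large. The $r$-neighborhood of $\Omega(r_1)$ in $S^*_yM$ lies in $\Omega(2r_1)$. So $E$ is covered by $O(r^{-d}|\Omega(2r_1)|)$ balls of radius $r$, and Lemma \ref{geom} gives
\[
|\supp\vartheta_1|\lesssim e^{CT}r^d\lesssim r^{\frac12}
\]
for small $\tau$. Put $\vartheta_2(\zeta)=\chi(\sigma(y,\zeta)/r)$ and split
\[
\psi=\psi\vartheta_1+\psi(1-\vartheta_1)(1-\vartheta_2)+\psi(1-\vartheta_1)\vartheta_2=b_1+b_2+b_3 .
\]

\emph{The term $b_1$.} Bernstein's inequality and \eqref{energy} give $\|b_1(hD)\varphi u\|_\infty\lesssim h^{-d/2}r^{1/4}$.

\emph{The term $b_2$.} We have $b_2=b\,\sigma(y,\cdot)$, where $rb$ has scale $r$ and bounded support. Freezing the coefficients at $y$ gives
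\[
\|(h+|z-y|)^{-1}\sigma(y,hD)\varphi u\|\lesssim\tn u\lesssim1 .
\]
By \eqref{heat} and Plancherel's theorem,
\[
\|(h+|z-y|)\,\bar b(hD)(\chi_y\Gamma_y\sqrt{\det g})\|\lesssim h^{1-\frac n2}r^{-C}.
\]
So this term contributes $O(h^{-d/2}h^{1/2}r^{-C})$, which is acceptable.

\emph{The term $b_3$.} Let $B=\chi_yb_3(hD)\varphi=\Op(\chi_yb_3)+O(hr^{-C})$. Each point of $\supp(\chi_yb_3)$ lies within $O(r)$ of a point of $S_y^*M\setminus\Omega(r_1)$. By the choice of $C_1$, its trajectory stays at distance at least $2r$ from $x$ for $|s-t|\le1$. Lemma \ref{egorov} shows that $W=B\rho_t(H)\chi_x$ has norm $O(r^N)$.

Commuting with $H$ as in the proof of that lemma, we see that $B$ and $\chi_x$ have norm $O(r^{-C})$ with respect to $\tn\cdot$. Thus $\tn{W^*f}\lesssim r^{-C}\|f\|$. Applying \eqref{point} at $x$ to $W^*f$ gives $\|W\Gamma_x\|\lesssim h^{-d/2}r^{N/2-C}$. Hence $\|Bu\|\lesssim r^{N/2-C}$, while $\tn{Bu}\lesssim r^{-C}$. Applying \eqref{point} at $y$, we obtain $|\langle Bu,\Gamma_y\rangle|\lesssim h^{-d/2}r^{N/4-C}$. This proves \eqref{goal}.
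\end{proof}

\section{Nonpositive curvature and the entropy}

\begin{theorem}\label{entropy}
If $g$ is smooth with nonpositive sectional curvature, then every $\tau>0$ with $\tau\Ent(g)<n-1$ is admissible.
\end{theorem}

As in \cite{Be,Ch}, we use the Hadamard parametrix on the universal cover $\tilde M$. Those papers bound its coefficients and remainder by unspecified exponentials, whereas we need polynomial bounds. The convexity of the distance function provides them. Anantharaman and Nonnenmacher \cite{AN} use expansion in a similar way for Anosov flows.

Fix $y\in\tilde M$, let $r$ be the distance to $y$, and write the volume element as $\Theta\,r^d\,dr\,d\omega$. Call a function \emph{tempered} if it and each of its covariant derivatives are bounded by a polynomial in $r$ on $\{r\ge1\}$, uniformly in $y$.

\begin{lemma}\label{temp}
The function $r$ is tempered. If $\partial_rf$ is tempered, and $f$ and its derivatives are uniformly bounded on $\{1\le r\le2\}$, then $f$ is tempered.
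\end{lemma}

\begin{proof}
By Hessian comparison, $S=\nabla^2r$ satisfies $0\le S\le C$ for $r\ge1$. For a tensor $V$, let $S\cdot V$ be the sum of the actions of $S$ on the individual slots of $V$. Then $\langle S\cdot V,V\rangle\ge0$. Apply $\nabla^j$ to $\langle\nabla r,\nabla f\rangle=\partial_rf$ and commute derivatives. This gives
\[
\nabla_{\partial_r}\nabla^jf+S\cdot\nabla^jf=\nabla^j(\partial_rf)+\mathcal L_j,
\]
where $\mathcal L_j$ is a sum of contractions of $\nabla^if$, $i<j$, with derivatives of $r$ and of the curvature. So $\partial_r|\nabla^jf|$ is at most the norm of the right side.

For $f=r$ and $j\ge3$, the two terms on the left each occur twice. After dividing by $2$, we get an identity of the same form whose right side contains only derivatives of $r$ of order less than $j$. Both assertions follow by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
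We may assume that $t>0$. By \eqref{mult}, the kernel of $\rho_t(H)$ differs by $O(t\lambda^{d-1})$ from that of
\begin{equation}\label{wave}
\rho_t(P-\lambda)+\rho_t(-P-\lambda)=2\int\beta(s-t)e^{-is\lambda}\cos(sP)\,ds .
\end{equation}
The latter is the sum of the corresponding kernel on $\tilde M$ over the lifts $\tilde x$ of $x$ with $r\le t+1$. There are $O(e^{(\Ent(g)+o(1))t})$ such lifts.

Let $\chi_+^a(s)=s_+^a/\Gamma(a+1)$ denote the usual homogeneous distributions. For $s>0$ the Hadamard construction \cite{Be} gives
\[
\cos(s\tilde P)(\,\cdot\,,y)=\Theta^{-\frac12}\sum_{\nu=0}^Nc_\nu v_\nu\,s\,\chi_+^{\nu-\frac{n+1}2}(s^2-r^2)+\mathcal R_N .
\]
Here the $v_\nu$ are smooth, $v_0=1$, and $\partial_r(r^{\nu+1}v_{\nu+1})=r^\nu\Theta^{1/2}\Delta(\Theta^{-1/2}v_\nu)$. The remainder $\mathcal R_N$ solves the wave equation with zero data and with source a constant multiple of
\[
\Delta(\Theta^{-\frac12}v_N)\,s\,\chi_+^{N-\frac{n+1}2}(s^2-r^2).
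\]
Since $\partial_r\log\Theta=\Delta r-d/r$, Lemma \ref{temp} shows that $\log\Theta$ is tempered, and then that each $v_\nu$ is tempered.

Note that $\int_{r\le s}\Theta^{-1}dV=Cs^n$. So for large $N$, any fixed number of derivatives of the source have polynomially bounded $L^2$ norms. Energy estimates and Sobolev embedding then give $|\partial_s^j\mathcal R_N|\lesssim(1+s)^C$ up to any prescribed order $j$. Integrating by parts in $s$, we see that the total contribution of $\mathcal R_N$ to \eqref{wave} is $O(1)$ for $t\le\tau\log\lambda$.

Because $\chi_+^a(s^2-r^2)=(s+r)^a\chi_+^a(s-r)$, the term of index $\nu$ contributes $O(t^C\lambda^{d/2-\nu}\Theta(\tilde x)^{-1/2})$ for each lift. As $\log\Theta$ is tempered, $\Theta$ varies by a bounded factor on balls of radius $ct^{-C}$ about the lifts. These balls are disjoint, so
\[
\sum_{\tilde x}\Theta(\tilde x)^{-1}\lesssim t^{Cn}\int_{r\le t+2}\Theta^{-1}\,dV\lesssim t^{C'} .
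\]
By the Cauchy--Schwarz inequality, the kernel of \eqref{wave} is $O(\lambda^{d/2}e^{(\Ent(g)/2+o(1))t})$. This gives \eqref{adm} when $\tau\Ent(g)<d$.
\end{proof}

\section{Proof of the main theorem}

Let $G(|z|)=(2\pi)^{-n}\int_{\mathbb S^{n-1}}e^{iz\cdot\omega}d\omega$. By duality,
\begin{equation}\label{Ap}
A_p=\sup\{\langle G(|\cdot|)*f,f\rangle:\ f\in C_0^\infty(\R^k),\ \|f\|_{p'}\le1\}.
\end{equation}
Since $G$ is continuous and vanishes at infinity, $G(\mu\,\cdot)\to G$ uniformly as $\mu\to1$.

Let $\tau$ be admissible. Let $\rho=\rho^\lambda$ be real functions whose Fourier transforms $\hat\rho(s)=\int e^{-is\mu}\rho(\mu)\,d\mu$ are supported in $|s|\le\tau\log\lambda-1$. Assume that $\hat\rho$ and each of its derivatives are bounded uniformly in $\lambda$. Put $K_\lambda(x,y)=\lambda^{-d}\rho(H)(x,y)$.

\begin{lemma}\label{kernel}
We have $\|K_\lambda\|_{L^{q'}(\Sigma)\to L^q(\Sigma)}\lesssim\lambda^{-2k/q}$ for $q>p_0$. Moreover,
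\[
K_\lambda(x,y)=\hat\rho(0)\,G(\lambda d_g(x,y))+o(1)\quad\text{uniformly on }M\times M .
\]
\end{lemma}

\begin{proof}
Fix a large $L$, and let $\ell_0$ be the power of $2$ in $[Lh,2Lh)$. Decompose $\hat\rho$ according to
\[
1=\chi(s/\ell_0)+\sum_{\ell_0<\ell\le1}\big(\chi(s/\ell)-\chi(2s/\ell)\big)+(1-\chi(s)),
\]
where $\ell$ runs over powers of $2$. Cut the last part into $O(\log\lambda)$ pieces of the form $\beta(s-t)$ with $|t|\geq2$. By \eqref{mult}, the contribution of every piece to $K_\lambda$ has norm $O(\lambda^{-2k/q})$, for every $q>p_0$.

By \eqref{adm}, each piece $\beta(s-t)$ contributes $O(h^c)$ pointwise. Replacing $g$ by $\ell^{-2}g$ and $\lambda$ by $\ell\lambda$ replaces $H$ by $\ell H$ and multiplies kernels by $\ell^n$. So Theorem \ref{long}, with $t=\pm2$, shows that the piece of index $\ell$ contributes $O((h/\ell)^c)$ pointwise. Interpolating with an exponent between $p_0$ and $q$, and summing, proves the first assertion. We also see that all pieces but the first contribute $O(L^{-c})+o(1)$ pointwise in total.

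In the first piece we may replace $\hat\rho(s)$ by $\hat\rho(0)$, with an error $O(\ell_0)$ by \eqref{mult}. What remains is $\hat\rho(0)h^nF(-h^2\Delta_g)$, where $F(s)=L'\check\chi(L'(s-1)/2)$ and $L'=\ell_0/h\in[L,2L]$. For any Schwartz function $F$ we have, uniformly in $x$ and $y$,
\begin{equation}\label{local}
h^nF(-h^2\Delta_g)(x,y)=\int_0^\infty F(\mu^2)\,G(\mu\lambda d_g(x,y))\,\mu^d\,d\mu+o(1).
\end{equation}
Indeed, for $F(s)=e^{-js}$ with $j\ge1$ this is \eqref{heat}. By the Weierstrass theorem, combinations of these functions approximate $F$ in the norm $\sup_{s\ge0}(1+s)^{n+1}|F(s)|$. That norm controls both sides of \eqref{local}, by \eqref{mult} with $\ell=h$. The same argument gives uniformity in $L'\in[L,2L]$.

As $L\to\infty$, the integral in \eqref{local} tends uniformly to $G(\lambda d_g(x,y))$, because $\int\check\chi=1$. Letting $\lambda\to\infty$ and then $L\to\infty$ completes the proof.
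\end{proof}

\begin{proposition}\label{norm}
If $p>p_0$, then $A_p<\infty$. If in addition $\hat\rho(0)\ge0$, then
\[
\lambda^{\frac{2k}p}\sup_{\|f\|_{L^{p'}(\Sigma)}\le1}\langle K_\lambda f,f\rangle=\hat\rho(0)A_p+o(1).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{kernel} with $\hat\rho=\chi$, and dilate by $\lambda$ about an interior point of $\Sigma$. By \eqref{Ap}, this shows that $A_q<\infty$ for all $q>p_0$. Fix $q\in(p_0,p)$. By interpolation, a kernel of size $O(\eta)$ whose $L^{q'}\to L^q$ norm is $O(\lambda^{-2k/q})$ has $L^{p'}\to L^p$ norm $O(\eta^{1-q/p}\lambda^{-2k/p})$. We use this observation twice.

Given $\theta>0$, cover $\Sigma$ by finitely many charts which distort $d_g$ and the surface measure by factors of at most $1+\theta$. This is possible because $\Sigma$ is $C^1$. In such a chart, $K_\lambda(x,y)-\hat\rho(0)G(\lambda|x-y|)$ is uniformly small for small $\theta$ and large $\lambda$. Hence, for $f$ supported in the chart and large $\lambda$,
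\begin{equation}\label{chart}
\big|\langle K_\lambda f,f\rangle-\hat\rho(0)\langle G(\lambda|\cdot|)*f,f\rangle\big|\le\eta(\theta)\lambda^{-\frac{2k}p}\|f\|_{p'}^2,
\end{equation}
where $\eta(\theta)\to0$ as $\theta\to0$. Testing on a dilate of a near-extremizer for \eqref{Ap} gives the lower bound.

For the upper bound, take real continuous functions $\varphi_i$, supported in the charts, with $\sum\varphi_i^2=1$. The kernel $K_\lambda(x,y)(1-\sum_i\varphi_i(x)\varphi_i(y))$ tends to $0$ uniformly, and its $L^{q'}\to L^q$ norm is $O(\lambda^{-2k/q})$. Therefore
\[
\langle K_\lambda f,f\rangle=\sum_i\langle K_\lambda\varphi_if,\varphi_if\rangle+o(\lambda^{-\frac{2k}p})\|f\|_{p'}^2 .
\]
Since $p'\le2$, Minkowski's inequality gives $\sum_i\|\varphi_if\|_{p'}^2\le\|f\|_{p'}^2$. Now apply \eqref{chart} and \eqref{Ap}, and let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
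Let $\epsilon=\epsilon(\lambda)\in[0,1]$ be arbitrary, and put $I=[0,\epsilon+\epsilon^2/2\lambda]$. Then $N_p(\lambda,\epsilon)^2$ is the supremum of the quadratic form of the kernel of $1_I(H)$ on the unit ball of $L^{p'}(\Sigma)$. This supremum is monotone in the multiplier.

Let $\tau$ be admissible and $T=\tau\log\lambda-2$. The Beurling--Selberg functions \cite{Va} are integrable functions $S_\pm$, with Fourier transforms supported in $[-T,T]$, such that
\[
S_-\le1_I\le S_+,\qquad\int S_\pm=|I|\pm\frac{2\pi}T .
\]
In particular, $\|S_\pm\|_{L^1}\le\omega$, where $\omega=|I|+2\pi/T$. Choose a Schwartz function $0\le\vartheta\le1$ with $\vartheta(0)=1$ and $\supp\hat\vartheta\subset[-1,1]$. For a small fixed $\eta>0$, the functions $\rho_\pm(\mu)=\omega^{-1}S_\pm(\mu)\vartheta(\eta\mu)$ satisfy the assumptions of this section. Furthermore,
\[
\omega\rho_-\le1_I\le(1+C\eta)\,\omega\rho_+,\qquad0\le\hat\rho_+(0)\le1,\qquad\omega\hat\rho_-(0)\ge(1-C\eta)|I|-\frac{2\pi}T .
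\]
Proposition \ref{norm} gives
\[
(1-C\eta)|I|-\frac{2\pi}T-o(\omega)\le\frac{N_p(\lambda,\epsilon)^2}{A_p\lambda^{2\delta(p)}}\le(1+C\eta)\,\omega+o(\omega),
\]
the lower bound being trivial when $\hat\rho_-(0)<0$. Letting $\eta\to0$ proves \eqref{asym} with $\Lambda=2\pi/\tau$.

By Theorem \ref{long}, an admissible $\tau$ exists, and it depends only on $(M,g)$. If $g$ is smooth and nonpositively curved, Theorem \ref{entropy} lets $\tau$ increase to $(n-1)/\Ent(g)$, which gives \eqref{Lambda}.
\end{proof}

\section{Metrics with fewer than two derivatives}

We now prove Theorem \ref{counter}. Take a closed hyperbolic surface containing a collar $\{|y|<2\}$ with metric $dy^2+\cosh^2y\,dx^2$. Replace $\cosh y$ by a smooth, even, convex function $f_0>0$ which agrees with it for $|y|\ge1$ and is constant near $0$. Rescale the periodic variable $x$ so that this constant is $1$.

Let $W$ be smooth and convex, with $W(z)=0$ for $z\le0$ and $W(z)=z-1$ for $z\ge2$. Put $\eta=(1-\alpha)/100$. For large $\lambda$ such that $e^{i\lambda x}$ is periodic, define
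\[
Q=\lambda^\eta,\quad L=(\lambda Q)^{-\frac12},\quad l=\frac LQ,\quad z=\frac{|y|-L}l,\quad w_\lambda(y)=\frac{W(z)}{2\lambda^2l^2}.
\]
The function $w_\lambda$ is smooth and convex, and
\[
\|w_\lambda\|_{C^{1,\alpha}([-2,2])}\lesssim\lambda^{-2}l^{-3-\alpha}\le\lambda^{-\frac{1-\alpha}2}Q^6\to0 .
\]
For a rapidly increasing sequence $\lambda^{(j)}$ of such values, let
\[
f=f_0+\chi(2y)\sum_jw_{\lambda^{(j)}},
\]
and give the collar the metric $dy^2+f^2dx^2$. Every partial sum is convex if $\lambda^{(1)}$ is large. Indeed, for $|y|\ge1$ we have $f_0''\ge c$, while the $w_\lambda$ are affine and small there. So our metric is a $C^{1,\alpha}$ limit of smooth nonpositively curved metrics.

Fix $\lambda=\lambda^{(j)}$ and $E=(\pi/2L)^2$. Let $v$ be the even solution of
\[
v''+(E+2\lambda^2w_\lambda)v=0,\qquad v(0)=1 .
\]
For $|y|\le L$ it equals $\cos(\pi y/2L)$. For $z\ge0$ it solves $v_{zz}+(l^2E+W)v=0$, with $v=0$ and $|v_z|=\pi/2Q$ at $z=0$. This is a translate of Airy's equation for $z\ge2$, so
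\[
|v|\lesssim Q^{-1}\langle z\rangle^{-\frac14},\qquad|v_z|\lesssim Q^{-1}\langle z\rangle^{\frac14}\qquad(z\ge0).
\]
Put $V=\chi(z/Q^6)\,v$. The bounds above give
\[
\|V\|^2\approx L,\qquad\|V'\|\lesssim l^{-1}Q^3\|V\|,\qquad\|V''+(E+2\lambda^2w_\lambda)V\|^2\lesssim l^{-3}Q^{-5}=\lambda^2L .
\]
The support of $V$ lies in $|y|\lesssim\lambda^{-1/2}Q^{9/2}$. If the sequence increases fast enough, then $f=1+w_\lambda+O_{C^1}(\lambda^{-2})$ there. On this set $w_\lambda\lesssim\lambda^{-1}Q^9$, so
\[
\lambda^2f^{-2}=\lambda^2-2\lambda^2w_\lambda+O(Q^{18}),\qquad|f'|\lesssim\lambda^{-\frac12}Q^{\frac92}.
\]

Let $M$ be the product of our surface with a flat torus $\mathbb T^{n-2}$, with coordinates $x'$, and set
\[
u=e^{i\lambda x}\,V(y)\,\chi(\lambda^{\frac12}|x'|),\qquad\mu^2=\lambda^2+E .
\]
Then $\mu\approx\lambda$, and the preceding estimates give $\|(\Delta_g+\mu^2)u\|\lesssim\mu\|u\|$. For $\Sigma=\{y=0\}\times\mathbb T^{k-1}$, where $\mathbb T^{k-1}$ is a coordinate subtorus, we have
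\begin{equation}\label{big}
\|u\|_{L^p(\Sigma)}\gtrsim\mu^{\frac\eta4+\frac{n-1}4-\frac{k-1}{2p}}\|u\| .
\end{equation}
Since $k\ge n-2$, we have $p_0=2(k+1)/(n-1)$. At $p=p_0$ the exponent in \eqref{big} is $\delta(p_0)+\eta/4$, and $\delta(p_0)\le\frac12$. So for small $c$ and $p_0\le p\le p_0+c$, this exponent exceeds $s=\delta(p)+c$, and $s<1$.

Suppose that $N_p(i,1)\lesssim(1+i)^s$ for all integers $i\ge0$. The spectral expansion of $u$ converges in $W^{2,2}(M)$, and hence in $L^2(\Sigma)$. The Cauchy--Schwarz inequality then gives
\[
\|u\|_{L^p(\Sigma)}\lesssim\Big(\sum_{i\ge0}\frac{(1+i)^{2s}}{(1+|i^2-\mu^2|/\mu)^2}\Big)^{\frac12}\big(\|u\|+\mu^{-1}\|(\Delta_g+\mu^2)u\|\big)\lesssim\mu^s\|u\| .
\]
This contradicts \eqref{big} as $j\to\infty$, and Theorem \ref{counter} follows.

\begin{thebibliography}{99}

\bibitem{AN} N. Anantharaman and S. Nonnenmacher, \emph{Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold}, Ann. Inst. Fourier 57 (2007).

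\bibitem{Be} P. B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. 155 (1977).

\bibitem{Bl1} M. D. Blair, \emph{$L^q$ bounds on restrictions of spectral clusters to submanifolds for low regularity metrics}, Anal. PDE 6 (2013).

\bibitem{Bl2} M. D. Blair, \emph{On logarithmic improvements of critical geodesic restriction bounds in the presence of nonpositive curvature}, arXiv:1607.03174.

\bibitem{Bo} Y. Bonthonneau, \emph{The $\Theta$ function and the Weyl law on manifolds without conjugate points}, Doc. Math. 22 (2017).

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J. 138 (2007).

\bibitem{CDY} E. Cand\`es, L. Demanet and L. Ying, \emph{A fast butterfly algorithm for the computation of Fourier integral operators}, Multiscale Model. Simul. 7 (2009).

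\bibitem{CG} Y. Canzani and J. Galkowski, \emph{Growth of high $L^p$ norms for eigenfunctions: an application of geodesic beams}, Anal. PDE 16 (2023).

\bibitem{Ch} X. Chen, \emph{An improvement on eigenfunction restriction estimates for compact boundaryless Riemannian manifolds with nonpositive sectional curvature}, arXiv:1205.1402.

\bibitem{CS} X. Chen and C. D. Sogge, \emph{A few endpoint geodesic restriction estimates for eigenfunctions}, arXiv:1210.7520.

\bibitem{DJ} S. Dyatlov and L. Jin, \emph{Resonances for open quantum maps and a fractal uncertainty principle}, Comm. Math. Phys. 354 (2017).

\bibitem{EP} S. Eswarathasan and M. Pramanik, \emph{Restriction of Laplace--Beltrami eigenfunctions to arbitrary sets on manifolds}, arXiv:1901.07018.

\bibitem{Fr} A. Friedman, \emph{Partial differential equations of parabolic type}, Prentice-Hall, 1964.

\bibitem{HT} A. Hassell and M. Tacy, \emph{Improvement of eigenfunction estimates on manifolds of nonpositive curvature}, arXiv:1212.2540.

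\bibitem{Hu} R. Hu, \emph{$L^p$ norm estimates of eigenfunctions restricted to submanifolds}, Forum Math. 21 (2009).

\bibitem{HS} X. Huang and C. D. Sogge, \emph{Curvature and sharp growth rates of log-quasimodes on compact manifolds}, arXiv:2404.13734.

\bibitem{Ke} B. Keeler, \emph{A logarithmic improvement in the two-point Weyl law for manifolds without conjugate points}, arXiv:1905.05136.

\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005).

\bibitem{MMT} J. Marzuola, J. Metcalfe and D. Tataru, \emph{Wave packet parametrices for evolutions governed by PDO's with rough symbols}, Proc. Amer. Math. Soc. 136 (2008); arXiv:math/0611252.

\bibitem{Sm1} H. F. Smith, \emph{Spectral cluster estimates for $C^{1,1}$ coefficients}, Amer. J. Math. 128 (2006).

\bibitem{Sm2} H. F. Smith, \emph{Sharp $L^2\to L^q$ bounds on spectral projectors for low regularity metrics}, Math. Res. Lett. 13 (2006).

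\bibitem{SS} H. F. Smith and C. D. Sogge, \emph{On Strichartz and eigenfunction estimates for low regularity metrics}, Math. Res. Lett. 1 (1994).

\bibitem{SZ} C. D. Sogge and S. Zelditch, \emph{Riemannian manifolds with maximal eigenfunction growth}, Duke Math. J. 114 (2002).

\bibitem{Ta} M. Tacy, \emph{Semiclassical $L^p$ estimates of quasimodes on submanifolds}, Comm. Partial Differential Equations 35 (2010).

\bibitem{Va} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12 (1985).

\bibitem{WZ} X. Wang and C. Zhang, \emph{Endpoint eigenfunction restriction estimates in codimension two}, arXiv:2609.18290.

\bibitem{XZ} Y. Xi and C. Zhang, \emph{Improved critical eigenfunction restriction estimates on Riemannian surfaces with nonpositive curvature}, arXiv:1603.01601.

\bibitem{ZC} C. Zhang, \emph{Sharp logarithmic improvements for spectral projections}, arXiv:2612.01971.

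\bibitem{ZZ} Z. Zhang, \emph{Spectral and Schr\"odinger estimates restricted to submanifolds}, arXiv:2511.02012.

\bibitem{Zw} M. Zworski, \emph{Semiclassical analysis}, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
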